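\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{para}[thm]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\title{A proof of the Reidemeister--Singer theorem by draining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two Heegaard splittings of a closed $3$-manifold are encoded by two Morse
functions. A compactness argument provides a finite graph on which each of the
two functions has only one local minimum, and a neighborhood of this graph is a
stabilization of both splittings. This proves the Reidemeister--Singer theorem
without paths of functions, without comparing triangulations, and without the
classification of the splittings of the $3$-sphere. The statement about Heegaard
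diagrams and handle slides follows.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By \emph{draining} a function we mean laying out a finite graph along which one
can run down to the minimum of the function from any point of the graph. The
method of this note rests on the observation that one graph can drain two
functions at once. It gives a short proof of the theorem below, stated in the
form that F.~Laudenbach \cite{laudenbach} obtained by Cerf's methods. Everything
is smooth, and no orientability is assumed.

\begin{thm}[Reidemeister \cite{reidemeister}, Singer \cite{singer}]\label{rs}
The following holds in every closed connected $3$-manifold $M$.

\noindent {\rm 1)} Any two Heegaard splittings have isotopic stabilizations.

\noindent {\rm 2)} Any two Heegaard diagrams, once enough cancelling pairs of
handles of index $1$ and $2$ have been added to each of them, are related by an
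ambient isotopy and finitely many handle slides.
\end{thm}

A \emph{Heegaard splitting} is an ordered pair $(H^-,H^+)$ of handlebodies which
cover $M$ and meet along their common boundary $\Sigma$; it is determined by
$H^-$. An \emph{elementary stabilization} transfers to $H^-$ a tubular
neighborhood of an arc which is properly embedded in $H^+$ and parallel to
$\Sigma$. Such an arc can be shrunk along the disc of parallelism to a small
standard arc, so the result is unique up to isotopy. A \emph{stabilization} is
the result of finitely many such steps, possibly none.

We now pass to functions. A Morse function $f$ \emph{represents} the splitting if
it has a single local minimum, if $H^-=\{f\le 0\}$, and if $f$ is negative at the
critical points of index $0,1$ and positive at those of index $2,3$. Every
splitting is represented by some function, built from handle decompositions of
$H^-$ and $H^+$. An \emph{axis} of a critical point $p$ of index $1$ is a segment
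of the $z$-axis, centered at $p$, in some coordinates where
$f=f(p)+x^2+y^2-z^2$.

A \emph{graph} in $M$ is a finite union of embedded arcs, the edges, which meet
only at their ends, the vertices, and have distinct tangent half-lines there.

\begin{defn}\label{drain}
Let $f$ be a Morse function with a single local minimum $m$. An arc $\gamma$ is
\emph{good} for $f$ if $(f\circ\gamma)''<0$ at every zero of $(f\circ\gamma)'$.
This includes the ends of $\gamma$, except for an end located at $m$. A graph
$\Gamma$ is a \emph{drain} for $f$ if:
\begin{itemize}
\item[(D1)] every edge is good for $f$;
\item[(D2)] $m$ is a vertex, and every other vertex is the origin of an edge
along which $f$ starts with a negative derivative;
\item[(D3)] near each critical point of index $1$, the graph coincides with an
axis of that point.
\end{itemize}
\end{defn}

In particular, $m$ is the only local minimum of $f|\Gamma$.

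\begin{thm}\label{common}
Let $f_0,f_1$ be Morse functions on $M$ with the same unique local minimum $m$
and no other common critical point. Then some graph is a drain for both $f_0$
and $f_1$.
\end{thm}

\begin{thm}\label{stab}
If $f$ represents $(H^-,H^+)$ and $\Gamma$ is a drain for $f$, then a regular
neighborhood of $\Gamma$ is, up to isotopy, the first handlebody of a
stabilization of $(H^-,H^+)$.
\end{thm}

Item 1 of Theorem \ref{rs} follows at once. Represent the two splittings by $f_0$
and $f_1$. By an isotopy, move the minimum of $f_1$ onto that of $f_0$, and its
other critical points off those of $f_0$. A regular neighborhood of a common drain
is then a common stabilization.

Let us come to item 2. A \emph{Heegaard diagram} is a handle decomposition of $M$
with one $0$-handle, $g$ handles of index $1$, $g$ handles of index $2$ and one
$3$-handle. Call \emph{system} a set of $g$ disjoint proper discs which cut a
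handlebody of genus $g$ into a ball. A diagram amounts to a splitting together
with a system in $H^-$ (the cocores of the $1$-handles) and a system in $H^+$ (the
cores of the $2$-handles). As usual, attaching maps are taken up to isotopy, so
each system is taken up to isotopy in its handlebody. A \emph{handle slide}
replaces one disc of a system by its band sum with a parallel copy of another one,
along an arc of $\Sigma$ whose interior misses that system. Adding a cancelling
pair of handles performs an elementary stabilization of the splitting.

By item 1, we may therefore add cancelling pairs to two given diagrams, and move
one of them by an ambient isotopy, so that they have the same splitting. Item 2 is
then the next classical fact, applied in $H^-$ and in $H^+$.

\begin{prop}\label{slides}
Two systems of a handlebody are related by isotopy and handle slides.
\end{prop}

Theorem \ref{common}, which is the new ingredient, is proved in Section \ref{s2},
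Theorem \ref{stab} in Section \ref{s3}, and Proposition \ref{slides} in Section
\ref{s4}. Item 1 uses only elementary Morse theory \cite[\S\S 2--3]{milnor},
general position of arcs, and the fact that a collapse does not change the isotopy
class of a regular neighborhood. Item 2 also uses the irreducibility of
handlebodies: by Alexander's theorem, every embedded $2$-sphere in a handlebody
bounds a ball (see \cite[\S 1.1]{hatcher}).

\section{Proof of Theorem \ref{common}}\label{s2}

In this section, a point is \emph{regular} if it is critical for neither function,
and an arc is \emph{good} if it is good for both.

Goodness survives $C^2$-small perturbations of an arc $\gamma$, provided that an
end located at $m$ is kept fixed. Indeed, near such an end
$(f_i\circ\gamma)''$ is positive, so no new critical point appears there. On the
remaining compact interval, goodness is the open condition
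``$(f_i\circ\gamma)'\neq0$ or $(f_i\circ\gamma)''<0$ at each point''.

The proof depends on one local statement.

\begin{lemma}[Finitely many outlets]\label{outlets}
For every $c\in M$ there are a neighborhood $U$ of $c$ and a finite set $Y$,
each point of which is regular or equal to $m$, with the following property. For
every regular $x\in U$ and each $i\in\{0,1\}$, there is a good arc from $x$ to a
point of $Y$ along which $f_i$ starts with a negative derivative.
\end{lemma}

\begin{proof}
We work in a chart centered at $c$, and all arcs will be straight segments. If
$c=m$, take $Y=\{m\}$ and let $U$ be a ball so small that both functions have a
positive radial derivative in $U\smallsetminus\{m\}$.

Let $c\ne m$. Consider the vectors $v$ such that, for $i=0$ and for $i=1$,
\[
(*)\qquad df_i(c)\,v\neq0\quad\text{or}\quad d^2f_i(c)(v,v)<0 .
\]
They form an open set, invariant under $v\mapsto -v$, and this set is not empty.
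If $c$ is regular, it suffices to avoid two planes. Otherwise $c$ is critical for
exactly one of the functions, and is not a local minimum of it. The Hessian of
that function is then negative on a non-empty open cone, and it suffices to take
$v$ in this cone and outside the kernel of the differential of the other function.

Choose a basis $v_1,v_2,v_3$ of vectors satisfying $(*)$, and set
\[
Y=\{\pm\varepsilon v_1,\ \pm\varepsilon v_2,\ \pm\varepsilon v_3\}.
\]
For small $\varepsilon>0$ these six points are regular, and the six segments
$[c,y]$, $y\in Y$, are good and avoid $m$. The same holds for the segments $[x,y]$
when $x$ lies in a small neighborhood $U$ of $c$. Take $U$ in the interior of the
octahedron spanned by $Y$. For $x\in U$, the six vectors $y-x$ do not all lie in a
closed half-space bounded by a plane through $0$. Hence, if $x$ is regular, the
non-zero linear form $df_i(x)$ is negative on one of them.
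\end{proof}

\begin{para}{\bf Proof of Theorem \ref{common}.}
Cover $M$ by finitely many of the neighborhoods $U$ of Lemma \ref{outlets}. Let
$S_0$ consist of $m$ and the points of the corresponding sets $Y$.

Let $p$ be a critical point of index $1$ of $f_i$. After a linear change of Morse
coordinates, any vector on which the Hessian is negative directs an axis of $p$.
Choosing this vector outside the kernel of $df_{1-i}(p)$, we see that $p$ has
arbitrarily short good axes with regular ends. Fix one for each such point of
either function, so short that these axes are disjoint from each other and from
$S_0$. Let $S$ be the finite set formed by $S_0$ and the ends of the axes.

Every $x\in S\smallsetminus\{m\}$ is regular and lies in one of the chosen
neighborhoods. For each such $x$ and each $i$, Lemma \ref{outlets} gives a good arc
from $x$ along which $f_i$ starts with a negative derivative. This arc ends in
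$S_0\subset S$, so no new vertex is created.

Perturb these finitely many arcs slightly, keeping their ends and the axes fixed.
Since $\dim M=3$, general position makes the arcs and the axes into the edges of a
graph with vertex set $S$. Goodness and the signs of the initial derivatives
persist. This graph satisfies (D1), (D2) and (D3) for both functions. \qed
\end{para}

\section{Proof of Theorem \ref{stab}}\label{s3}

Write $M_t=\{f\le t\}$. We first arrange that $\Gamma$ lies in a sublevel set
isotopic to $H^-$. Then we lower the level and watch the graph emerge.

\medskip
\noindent{\sc A) General setup.}
Fix a gradient of $f$. Let $K$ be the set of points of $H^+$ whose descending
trajectory never reaches $\Sigma$. This compact set is the union of the ascending
manifolds of the critical points of index $2$ and $3$, which are curves and points.
Conditions (D1)--(D3) survive a $C^2$-small isotopy of $\Gamma$ which is stationary
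near the critical points of index $0$ and $1$. So we may assume that $\Gamma$
misses $K$, and that the edges are transverse to the level sets at all vertices
other than $m$.

Choose $T>0$ greater than the maximum of $f|\Gamma$. For $x\in H^+\smallsetminus K$,
let $s(x)$ be the time needed to descend from $x$ to $\Sigma$. The sets
$\{s\le r\}$ are compact, and $s<R$ on $\Gamma\cap H^+$ for some $R>0$. Let $\chi$
be a smooth non-decreasing function equal to $0$ on $[0,R]$ and to $T$ on
$[R+1,\infty)$. Extended by $0$ on $H^-$ and by $T$ on $K$, the function $\chi(s)$
is smooth on $M$. It is locally constant near the critical points of $f$, and
non-increasing along descending trajectories.

Replace $f$ by $f+\chi(s)$. Nothing changes on $H^-$ or near $\Gamma$, and the
critical points are the same, but the critical values of index $2$ and $3$ now
exceed $T$. Thus $M_T$ is isotopic to $M_0=H^-$ and contains $\Gamma$ in its
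interior.

\medskip
\noindent{\sc B) Lowering the level.}
Call \emph{events} the vertices other than $m$ and the critical points of $f$
restricted to the interiors of the edges. By (D1), the latter are non-degenerate
maxima, so there are finitely many events. By (D3), the critical points of index
$1$ are among them. All the other events are regular points of $f$.

If $t\in(f(m),T]$ is not the level of an event, let $N_t$ be a regular
neighborhood of $M_t\cup\Gamma$. Then $N_T$ is isotopic to $H^-$. For $t$ close to
$f(m)$, the set $M_t$ is a small ball about the vertex $m$, and $N_t$ is a regular
neighborhood of $\Gamma$. It is therefore enough to show that, as $t$ decreases,
$N_t$ changes only by isotopies and elementary stabilizations.

If there is no event in $f^{-1}([a,b])$, this region carries a vector field which
is tangent to $\Gamma$ and transverse to the level sets. Its flow shows that $N_a$
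and $N_b$ are isotopic.

Now let $a<f(v)<b$, where $v$ is an event and $a,b$ are close to $f(v)$. Several
events on one level are handled independently in disjoint neighborhoods, so we
describe only one. The same flow, used away from $v$, shows that $N_b$ is isotopic
to a regular neighborhood of $M_a\cup C\cup\Gamma$, where $C$ is a small cylinder
about $v$ attached to $M_a$. There are two cases.

\medskip
\noindent\emph{The point $v$ is a critical point of index $1$.}
Here $C$ is the $1$-handle of $v$, and by (D3) its core is $C\cap\Gamma$. So
$M_a\cup C\cup\Gamma$ collapses onto $M_a\cup\Gamma$, and $N_a$ is isotopic to
$N_b$.

\medskip
\noindent\emph{The point $v$ is a regular point of $f$.}
Here $C=D^2\times[a,b]$, with $f$ as the height. After straightening the branches
of $\Gamma$ at $v$ (which makes a corner if $v$ is a maximum on an edge),
$C\cap\Gamma$ is the cone with apex $v$ over $d$ points of the bottom of $C$ and
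some points of its top. We have $d\ge1$: this is (D2) when $v$ is a vertex, and
$d=2$ otherwise.

Let $e_1,\dots,e_d$ be the segments from $v$ to the bottom, and let $\Gamma'$ be
$\Gamma$ with the interiors of $e_2,\dots,e_d$ removed. The cone $C\cap\Gamma'$
meets the bottom in a single point, so $C$ collapses onto the union of this cone
and the bottom. Hence $N_b$ is isotopic to a regular neighborhood of
$M_a\cup\Gamma'$.

To obtain $N_a$, put back $e_2,\dots,e_d$ one at a time. Join the foot of $e_j$ to
the foot of $e_1$ by an arc in the bottom of $C$ which avoids the other feet. The
cone with apex $v$ over this arc is a triangle. Its interior misses
$M_a\cup\Gamma$, one of its sides is $e_j$, and the other two lie in
$M_a\cup\Gamma'$. So the tube about $e_j$ is added along an arc parallel to the
boundary of the neighborhood obtained so far, which is an elementary
stabilization. Thus $N_a$ comes from $N_b$ by $d-1$ elementary stabilizations.
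This proves Theorem \ref{stab}, and with it item 1 of Theorem \ref{rs}. \qed

\section{Systems of discs}\label{s4}

Let $H$ be a handlebody. For a proper disc $E\subset H$, let $[E]$ denote the class
of $\partial E$ in $H_1(\partial H;\Z/2)$. The classes of the discs of a system are
independent, because their boundaries have a connected complement in $\partial H$.

\begin{lemma}[Exchange]\label{exchange}
Let $\D=\{D_1,\dots,D_g\}$ be a system and let $E$ be a proper disc disjoint from
it. Then $[E]$ is a sum of some of the classes $[D_j]$. If $[D_k]$ occurs in this
sum, then handle slides and an isotopy turn $\D$ into
$(\D\smallsetminus\{D_k\})\cup\{E\}$.
\end{lemma}

\begin{proof}
Cutting $H$ along $\D$ gives a ball whose boundary carries two spots for each
$D_j$. The class $[E]$ is the sum of those $[D_j]$ whose two spots are separated by
$\partial E$. Suppose that this is the case for $D_k$. Fix one side of $\partial E$;
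it contains exactly one spot of $D_k$. Starting from this spot, slide $D_k$ over
each of the other spots on that side in turn. Each band is drawn in the planar
region between $\partial E$ and the boundary of the moving disc, and each slide
removes one spot from this region. In the end the region is an annulus with no
spot. By irreducibility, the moving disc is then parallel to $E$.
\end{proof}

\begin{para}{\bf Proof of Proposition \ref{slides}.}
Make the two systems $\D,\D'$ transverse. By irreducibility, the circles of
intersection can be removed by isotopy, starting from an innermost one.

If an arc of intersection remains, choose one which is outermost in a disc of
$\D'$. It lies in some $D_k\in\D$, and it cuts off from the disc of $\D'$ a
half-disc $\Delta$ whose interior misses $\D$. Surgery of $D_k$ along $\Delta$,
followed by a small push, gives two discs $E_1,E_2$ disjoint from $\D$. Each of
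them meets $\D'$ in fewer arcs than $D_k$ does, and in no circle. As
$[E_1]+[E_2]=[D_k]$, the class $[D_k]$ occurs in the expression of $[E_1]$ or in
that of $[E_2]$. Lemma \ref{exchange} replaces $D_k$ by that disc and lowers the
number of arcs. By induction, $\D$ becomes disjoint from $\D'$.

Suppose finally that each disc of $\D'$ either belongs to $\D$ or is disjoint from
$\D$, and let $E\in\D'\smallsetminus\D$. Since the classes of $\D'$ are
independent, the expression of $[E]$ in terms of $\D$ involves some
$D_k\notin\D'$. Exchanging $D_k$ for $E$ preserves our assumption and increases the
number of common discs. After at most $g$ exchanges, $\D=\D'$. This completes the
proof of Proposition \ref{slides} and of Theorem \ref{rs}. \qed
\end{para}

\begin{para}{\bf Final comments.}

\noindent 1) The original proofs, and those of R.~Craggs \cite{craggs} and
L.~Siebenmann \cite{siebenmann}, are piecewise linear and go through subdivisions
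of cell complexes. The proofs of J.~Johnson \cite{johnson-stable} and of Laudenbach
\cite{laudenbach} join two Morse functions by a generic path and follow the births
and deaths of critical points. The proof of F.~Lei \cite{lei} is brief, but it
rests on the classification of the Heegaard splittings of handlebodies, which
includes Waldhausen's theorem on the $3$-sphere \cite{waldhausen, st}. None of
these tools is needed above.

\smallskip
\noindent 2) The closest earlier argument known to us is Lemma 3 of Johnson
\cite{johnson-bound}. There, vertical arcs remove the local maxima of one sweep-out
function on a spine of the other splitting, and the resulting graph is shown to
define a Heegaard splitting. Theorem \ref{stab} is a variant of that argument,
turned upside down, and we claim no novelty for its principle. Johnson's graph is
controlled with respect to one function only, and he recognizes it as a common
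stabilization by Lei's lemma, hence by the classification just mentioned. Theorem
\ref{common}, which we have not found in the literature, controls both functions
and makes that appeal unnecessary. Unlike Johnson's work, it gives no bound on the
genus of the common stabilization in terms of the two genera.

\smallskip
\noindent 3) The cut-and-paste proof in Section \ref{s4} is the standard one,
written out for completeness; this route from item 1 to item 2 is pointed out at
the end of \cite{laudenbach}. That paper reaches Theorem \ref{rs} through two
statements on paths of ordered Morse functions, which also hold in higher
dimensions. The present proof bypasses those statements and does not reprove them.
\end{para}

\end{document}
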